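\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\sep}{^{\rm sep}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\ic}{IC}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title{Nested key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutta and Kuhlmann proved that every simple extension of a tame field has a complete sequence
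of key polynomials whose maximal roots generate an increasing chain of fields. We determine all
henselian fields, of any rank and characteristic, over which this is true. In rank one they are
the separably tame fields and the deeply ramified fields whose residue field has no extension
of degree divisible by its characteristic. Thus such chains exist over fields with defect, for
instance over $\Q_p^{\rm ab}$. The fields in the chain are unique up to conjugacy, and their
union is a finite extension of the implicit constant field. In rank one we also settle the
non-henselian case.
\end{abstract}

\maketitle

\section{Introduction}
Valuations in this paper may have any rank. For a valued field $(K,v)$ we write $vK$, $Kv$ and
$\cO_K$ for the value group, residue field and valuation ring, and $\tK$ and $K\sep$ for the
algebraic and separable closures. Both $v$ and the trivial valuation count as coarsenings of
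$v$; a coarsening is proper if it differs from $v$. Further notation is collected in
Section~\ref{sectprel}.

Let $(K(x)|K,v)$ be a simple extension, algebraic or transcendental, and extend $v$ to the
algebraic closure of $K(x)$. The valuation of $K(x)$ is determined by the values $v(x-b)$ for
$b\in\tK$, and key polynomials single out the elements $b$ that approximate $x$ well for their
degree. For nonconstant $f\in K[X]$, let $\delta(f)$ be the largest of the values $v(x-a)$ with
$f(a)=0$. A root attaining it is a {\bf maximal root} of $f$. A monic polynomial $Q$ is a
{\bf key polynomial} if $\delta(f)<\delta(Q)$ whenever $0<\deg f<\deg Q$. A well ordered
sequence $(Q_\nu)$ of key polynomials is {\bf complete} if each nonconstant $f$ satisfies
$\deg Q_\nu\leq\deg f$ and $\delta(Q_\nu)\geq\delta(f)$ for some $\nu$. We call the sequence
{\bf nested} if maximal roots $a_\nu$ of the $Q_\nu$ can be chosen so that the fields
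$K(a_\nu)$ are totally ordered by inclusion. The chosen extension of $v$ plays no role here,
as any two are conjugate over $K(x)$.

Complete sequences always exist \cite{NS}. Nested ones are known to exist under tameness
assumptions. A henselian field is {\bf tame} if its absolute ramification field $K^r$ equals
$\tK$, and {\bf separably tame} if $K^r=K\sep$. The main theorem of Dutta and Kuhlmann
\cite[Theorem~1]{DK} provides a nested complete sequence for every transcendental extension
$K(x)$ of a tame field, and identifies the union of the chain with the implicit constant field.
Their Theorems~3 and~4 do the same over a henselian field for those $x$ whose approximations
can be taken from $K^r$. The proof develops the homogeneous sequences of \cite{K1}; for tamely
ramified extensions of local fields, the chain appears in \cite[Corollary~2.9]{GMN}. In the
wild case, the fields $K(a_\nu)$ have been compared through their value groups, residue fields,
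maximal tame subextensions and defects, see \cite{MN,D1,D2,DB}. We are not aware of an earlier
result giving nested sequences for all $x$ over a class of fields with wild ramification.

We will determine exactly how far tameness can be weakened. Following Kuhlmann and Rzepka
\cite{KR}, a nontrivially valued field $(K,v)$ is {\bf semitame} if $\chara Kv=0$, or if
$\chara Kv=p>0$, the group $vK$ is $p$-divisible, and
\sn
(F) \ for every $\pi\in K^\times$ with $0<v\pi\leq vp$, each element of $\cO_K$ is congruent
to a $p$-th power modulo $\pi\cO_K$.
\sn
Here $vp=\infty$ if $\chara K=p$. In rank one and positive residue characteristic, semitame is
the same as deeply ramified \cite[Theorem~1.2]{KR}. We call a henselian field $(K,v)$
{\bf nearly tame} if it is separably tame, or if $\chara Kv=p>0$ and $v$ has a nontrivial
coarsening $w$ such that
\sn
(NT1) \ $(K,w)$ is semitame,
\sn
(NT2) \ $(K,u)$ is separably tame for every proper coarsening $u$ of $w$,
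\sn
(NT3) \ $Kw$ has no finite extension of degree divisible by $p$.

\begin{theorem}\label{MT1}
For a henselian field $(K,v)$, the following are equivalent:
\sn
a) \ $(K,v)$ is nearly tame,
\sn
b) \ every transcendental extension $(K(x)|K,v)$ has a nested complete sequence of key
polynomials,
\sn
c) \ every separable-algebraic extension $(K(x)|K,v)$ has a nested complete sequence of key
polynomials.
\end{theorem}

To describe the sequences we recall some terminology from \cite{K1,DK}. For $M\subseteq\tK$ put
$v(x-M)=\{v(x-c)\mid c\in M\}$. Let $x$ be transcendental. The {\bf implicit constant field}
$\ic(K(x)|K,v)$ is the intersection of $\tK$ with the henselization $K(x)^h$. For an algebraic
extension $M$ of $K$, the extension $(M(x)|M,v)$ is {\bf weakly pure} if $v(x-\tK)$ has a
maximum attained in $M$, or $x$ is a limit of a pseudo Cauchy sequence of transcendental type
in $M$. Finally, $(K(x)|K,v)$ is {\bf valuation algebraic} if $vK(x)/vK$ is torsion and
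$K(x)v|Kv$ is algebraic.

\begin{theorem}\label{MT2}
Let $(K,v)$ be nearly tame and $(K(x)|K,v)$ any simple extension. There are finite extensions
$K=K_1\subsetneq K_2\subsetneq\cdots$, indexed by an initial segment $S$ of $\N$, and elements
$a_{i,\nu}$ for $i\in S$ and $\nu<\lambda_i$, where $\lambda_i$ is $1$ or a limit ordinal,
whose minimal polynomials $Q_{i,\nu}$ over $K$ satisfy:
\sn
(i) \ ordered lexicographically, the $Q_{i,\nu}$ form a complete sequence of key polynomials
along which $\delta$ is strictly increasing,
\sn
(ii) \ $a_{i,\nu}$ is a maximal root of $Q_{i,\nu}$, and $K(a_{i,\nu})=K_i$,
\sn
(iii) \ the values $v(x-a_{i,\nu})$, $\nu<\lambda_i$, are cofinal in $v(x-K_i)$,
\sn
(iv) \ for every key polynomial $Q$ for $(K(x)|K,v)$, the algebra $K[X]/(Q)$ is
$K$-isomorphic to one of the $K_i$,
\sn
(v) \ the $Q_{i,\nu}$ with $i<k$, followed by $Q_{k,\mu}$, form a complete sequence of key
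polynomials for $(K(a_{k,\mu})|K,v)$.
\sn
If $x$ is transcendental, $K_\infty=\bigcup_i K_i$ and $L=\ic(K(x)|K,v)$, then moreover:
\sn
(vi) \ $(K_\infty(x)|K_\infty,v)$ is weakly pure, and $K_\infty$ embeds over $K$ in every
algebraic extension $M$ of $K$ for which $(M(x)|M,v)$ is weakly pure,
\sn
(vii) \ $L\subseteq K_\infty$, and $[K_\infty:L]$ is finite and a power of the characteristic
exponent of $Kv$,
\sn
(viii) \ if $(K,v)$ has rank one and $(K(x)|K,v)$ is valuation algebraic, then $L=K_\infty$,
\sn
(ix) \ if $(K,v)$ is tame, then $L=K_\infty$, each $Q_{i,\nu}$ has only one maximal root, and
$\lambda_i=1$ unless $i$ is the last element of $S$.
\end{theorem}

For tame fields, (ix) gives back the situation of \cite[Theorem~1]{DK}. The extra assertions in
(ix) cannot be kept in general. The first two fail for some $x$ over every henselian field that
is not separably tame, and the third fails in the presence of defect; see
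Section~\ref{sectconstr}.

Henselianity is close to being necessary as well.

\begin{theorem}\label{MT3}
Let $(K,v)$ be a non-henselian valued field satisfying b) or c) of Theorem~\ref{MT1}. Then $v$
has a proper henselian coarsening $w$ such that $Kw$, with the valuation induced by $v$, is
dense in its algebraic closure. In particular, $Kv$ is algebraically closed.
\end{theorem}

In higher rank we do not decide which of these exceptional non-henselian fields satisfy b). In
rank one the answer is complete.

\begin{corollary}\label{rk1}
A valued field $(K,v)$ of rank one satisfies b), or equivalently c), if and only if one of the
following holds:
\sn
1) $(K,v)$ is separably tame,
\sn
2) $(K,v)$ is henselian and deeply ramified, $\chara Kv=p>0$, and $Kv$ has no finite extension
of degree divisible by $p$,
\sn
3) $K$ is dense in $\tK$.
\end{corollary}

Our proofs study the fields of least degree that meet a given ball in $\tK$. Over a nearly tame
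field, they correspond to the complements of a normal Sylow subgroup. The Schur--Zassenhaus
theorem then shows that they are conjugate, and that every field meeting the ball contains one
of them. A compactness argument produces the chain. For the converse we construct obstructions
in extensions of degree $p^2$.

\section{Preliminaries}\label{sectprel}
Unless stated otherwise, $(K,v)$ is henselian and $p$ is the characteristic exponent of $Kv$.
For an algebraic extension $F$ of $K$ we write $\Gal F$ for the automorphism group of $\tK|F$.
Fixed fields are taken in $K\sep$.

\subsection{Ramification groups}
\mbox{ }\sn
We use the following facts; see \cite{EP}. Every coarsening $w$ of $v$ is henselian. Its
inertia group $T_w$ consists of the $\sigma\in\Gal K$ with $w(\sigma y-y)>0$ whenever
$wy\geq0$. Its ramification group $R_w$ consists of those with
\begin{equation}\label{ram}
w(\sigma y-y)\> >\>wy\quad\mbox{ for all }y\in\tK^\times.
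\end{equation}
Both are normal, $T_w\subseteq T_v$, and $\Gal K/T_w\simeq\Gal Kw$. The group $R_w$ is trivial
if $\chara Kw=0$, and is the unique Sylow $p$-subgroup of $T_w$ otherwise. The field $(K,w)$ is
separably tame if and only if $R_w=1$. The corresponding groups of an algebraic extension $F$
are obtained by intersecting with $\Gal F$. If $v$ is nontrivial, then $K\sep$ is dense in
$\tK$.

\subsection{Balls and minimal fields}
\mbox{ }\sn
A {\bf ball} is a set $B=a+I$, where $a\in\tK$ and $I$ is an $\cO_{\tK}$-submodule of $\tK$.
Examples are the points, $\tK$ itself, and the sets $B(a,\gamma)=\{b\mid v(b-a)\geq\gamma\}$.
A ball for a coarsening of $v$ is also a ball for $v$. We write $\deg B$ for the least degree
over $K$ of an element of $B$. An extension of $K$ of degree $\deg B$ that meets $B$ is a
{\bf minimal field} of $B$; the name is taken from \cite{D1}. It is generated by any of its
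points in $B$. These definitions make sense over any valued field, once $v$ is extended to
$\tK$.

Let $G_B\subseteq\Gal K$ be the stabilizer of $B$, and $L_B$ its fixed field. We have
$\sigma B=\sigma a+I$, so $\sigma\in G_B$ as soon as $\sigma B$ meets $B$. Hence every
extension of $K$ that meets $B$ contains $L_B$, and $B'\subseteq B$ implies
$L_B\subseteq L_{B'}$. We call $B$ {\bf $F$-stable} if $\Gal F\subseteq G_B$.

If $E|F$ is finite separable, $a,z\in E$ and $\Tr_{E|F}z=1$, then
\begin{equation}\label{trace}
\Tr_{E|F}(za)-a\>=\>\sum_\sigma \sigma z\cdot(\sigma a-a),
\end{equation}
where $\sigma$ runs over the $F$-embeddings of $E$. This gives the following well known descent
(cf.\ \cite{Kh}).

\begin{lemma}\label{descent}
Let $F|K$ be separable-algebraic. Every finite Galois extension $E\subseteq F^r$ of $F$ contains
an element $z$ of trace $1$ with $vz\geq0$. Every $F$-stable ball that meets $F^r$ also meets
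$F$.
\end{lemma}
\begin{proof}
Let $E_0$ be the inertia field of $E|F$, and choose $y\in\cO_{E_0}$ whose residue has nonzero
trace to $Fv$. Then $\Tr_{E|F}y=[E:E_0]\Tr_{E_0|F}y$ is a unit, and we take $z=y/\Tr_{E|F}y$.
If $a+I$ is $F$-stable and $a\in E$, then the right hand side of (\ref{trace}) lies in $I$.
\end{proof}

\subsection{The balls of a simple extension}
\mbox{ }\sn
Given $(K(x)|K,v)$ and $b\in\tK$, the set
\[
B_b\>:=\>\{c\in\tK\mid v(x-c)\geq v(x-b)\}
\]
is a ball. These balls form a chain $\cB_x$. Part 1) of the next lemma is known, see
\cite{N,NNP}, and part 3) is the usual description of a henselization as a decomposition field.

\begin{lemma}\label{dict}
1) A monic polynomial $Q$ with maximal root $a$ is a key polynomial if and only if
$\deg Q=\deg B_a$. In this case $Q$ is irreducible and $K(a)$ is a minimal field of $B_a$.
\sn
2) If $x$ is transcendental and $M|K$ is algebraic, then $(M(x)|M,v)$ is weakly pure if and
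only if $M$ meets every ball in $\cB_x$.
\sn
3) If $x$ is transcendental, then $\ic(K(x)|K,v)=\bigcup_{B\in\cB_x}L_B$.
\end{lemma}
\begin{proof}
1): \ We have $\delta(f)\geq\delta(Q)$ exactly when $f$ has a root in $B_a$.
\sn
2): \ By factoring polynomials over $\tK$ one sees that a pseudo Cauchy sequence $(z_\nu)$ in
$M$ is of transcendental type exactly when it has no limit in $\tK$. If $x$ is a limit, this
means that the values $v(x-z_\nu)$ are cofinal in $v(x-\tK)$. So weak purity says that $v(x-M)$
is cofinal in $v(x-\tK)$, with or without a maximum.
\sn
3): \ Let $\Gal K$ act on $\tK(x)$, fixing $x$. The implicit constant field is separable over
$K$, and it is the fixed field of the decomposition group of $K\sep(x)|K(x)$. This group
consists of the $\sigma$ with $v(x-\sigma b)=v(x-b)$ for all $b\in\tK$. Hence it equals
$\bigcap_{B\in\cB_x}G_B$.
\end{proof}

\section{Minimal fields}

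\subsection{Approximation over semitame fields}
\mbox{ }\sn
The next lemma uses Tate's method of almost integral elements of trace $1$. In rank one it is a
standard property of deeply ramified fields \cite{Ta,CG}. The computations in degree $p$ are of
the kind used for independent defect in \cite{KR}. We need the fact that algebraic extensions
of semitame fields are semitame \cite[Theorem~1.5]{KR}.

\begin{lemma}\label{approx}
Let $(K,w)$ be henselian and satisfy (NT1) and (NT2). Take an algebraic extension $F|K$,
$a\in\tK$ and $\gamma\in w\tK$ such that $w(\sigma a-a)>\gamma$ for all $\sigma\in\Gal F$. Then
$w(a-c)>\gamma$ for some $c\in F$.
\end{lemma}
\begin{proof}
The ball $\{b\mid w(b-a)>\gamma\}$ is $F$-stable. We may replace $a$ by a separable point of
it, and $F$ by $F\cap K\sep$. By Lemma~\ref{descent} for $w$, we may further assume that
$\Gal F\subseteq R_w$. This settles the case $\chara Kw=0$. If $\chara Kw=p>0$, then $F(a)|F$
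is a tower of Galois extensions of degree $p$.

We claim that for each step $E'|E$ of the tower and each positive $\epsilon\in w\tK$ there is
$z\in E'$ with $\Tr_{E'|E}z=1$ and $wz>-\epsilon$. The product of such elements over all $m$
steps has trace $1$ over $F$ and value $>-m\epsilon$. If $a\notin F$, we choose $\epsilon$ with
$m\epsilon=\min_\sigma w(\sigma a-a)-\gamma$, and (\ref{trace}) gives the lemma.

To prove the claim, apply (NT2) and Lemma~\ref{descent} to the coarsening of $w$ given by the
convex subgroup that $\epsilon$ generates. We obtain $z_0\in E'$ of trace $1$ with
$wz_0\geq-n\epsilon$ for some $n\in\N$.

Assume that $\chara K=p$, and write $E'=E(\theta)$ with $\theta^p-\theta=e\in E$. After
subtracting $\Tr(z_0\theta)$ from $\theta$, we have $w\theta\geq-n\epsilon$ by (\ref{trace}).
If $w\theta<0$, use the density of $E^p$ in $E$ to choose $d\in E$ with $w(e-d^p)\geq0$. Then
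$wd=w\theta$, and $(\theta-d)^p-(\theta-d)=e-d^p+d$ has value $w\theta$. Hence
$w(\theta-d)=w\theta/p$. Repeating this step, we reach a generator with
$(p-1)w\theta>-\epsilon$, and $z=-\theta^{p-1}$ has trace $1$.

Assume that $\chara K=0$. Then $E$ contains a primitive $p$-th root of unity $\zeta$; put
$\lambda=w(\zeta-1)=wp/(p-1)$. As $wE$ is $p$-divisible and $Ew$ is perfect, we can write
$E'=E(\theta)$ with $\theta^p\in E$ and $\beta:=w(\theta-1)>0$. We may assume that
$\lambda-\beta\leq n\epsilon$. Indeed, this is clear if $\lambda\leq n\epsilon$, and otherwise
(\ref{trace}) shows that it holds after dividing $\theta$ by $\Tr(z_0\theta)$. By (\ref{ram})
applied to $\theta-1$ we have $\beta<\lambda$, so $w(\theta^p-1)=p\beta$. Since $E$ is
semitame, $\theta^p-1=d^p(1+pf)$ with $d,f\in E$, $wd=\beta$ and $wf\geq0$. It follows that
$w(\theta^p-(1+d)^p)\geq wp+\beta$. For the generator $\theta/(1+d)$, the corresponding value
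$\beta'$ therefore satisfies $p\beta'\geq wp+\beta$, that is,
$\lambda-\beta'\leq(\lambda-\beta)/p$. Repeating this step, we reach
$(p-1)(\lambda-\beta)<\epsilon$. Now
\[
z\>=\>\frac{1+\theta+\cdots+\theta^{p-1}}{p}\>=\>\frac{\theta^p-1}{p(\theta-1)}
\]
has trace $1$ and value $-(p-1)(\lambda-\beta)$.
\end{proof}

\subsection{Minimal fields over nearly tame fields}
\mbox{ }\sn
For a ball $B$ we set $P_B=R_v\cap G_B$. Its fixed field is $L_B^r$.

\begin{lemma}\label{NB}
Let $w$ be a nontrivial coarsening of $v$ satisfying (NT1)--(NT3). Let $B=a+I$ be a ball that
is not a point and does not meet $L_B$. Then $wI$ has a least element $\gamma$, and
\[
N_B\>:=\>\{\sigma\in P_B\mid w(\sigma a-a)>\gamma\}
\]
does not depend on the choice of $a\in B$. It is an open subgroup of $P_B$ and is normal in
$G_B$. An algebraic extension $F$ of $L_B$ meets $B$ if and only if
$P_B\cap\Gal F\subseteq N_B$.
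\end{lemma}
\begin{proof}
By Lemma~\ref{descent}, $L_B^r$ does not meet $B$. Take $0\ne y\in I$. Every $c$ with
$w(a-c)>wy$ lies in $B$, so by Lemma~\ref{approx} some $\sigma\in P_B$ satisfies
$w(\sigma a-a)\leq wy$. The differences $\sigma a-a$ are finitely many elements of $I$. Hence
$\gamma=\min wI$ exists.

By (NT3), the pro-$p$ group $P_B$ lies in $T_w$. If $\chara Kw=p$, then it lies in $R_w$, and
(\ref{ram}) applied to the difference of two points of $B$ shows that they define the same set
$N_B$. Suppose that $\chara Kw=0$. The arithmetic mean $c$ of the $P_B$-conjugates of $a$ lies
in $L_B^r$ and satisfies $w(a-c)\geq\gamma$. Since $c\notin B$, we have $w(b-c)=\gamma$ for all
$b\in B$. Thus $w(\sigma b-b)>\gamma$ holds if and only if $\sigma(b-c)/(b-c)$ has $w$-residue
$1$. This residue does not depend on $b$, because $(b-c)/(a-c)$ is a $w$-unit and
$\sigma\in T_w$.

Clearly $N_B$ is a subgroup of $P_B$ containing the stabilizer of $a$, so it is open.
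Conjugation by $\tau\in G_B$ replaces $a$ by $\tau a\in B$, so it is normal in $G_B$.

If $F$ meets $B$, then choosing $a\in F$ shows that $P_B\cap\Gal F\subseteq N_B$. For the
converse we may assume that $F$ is separable. Then $P_B\cap\Gal F=\Gal F^r$, so $F^r$ meets $B$
by Lemma~\ref{approx}, and $F$ meets $B$ by Lemma~\ref{descent}.
\end{proof}

\begin{proposition}\label{minf}
Let $(K,v)$ be nearly tame and $B$ a ball. Every algebraic extension of $K$ that meets $B$
contains a minimal field of $B$. The minimal fields of $B$ are conjugate over $L_B$, and their
degree over $L_B$ is a power of $p$. In the situation of Lemma~\ref{NB}, this degree is
$(P_B:N_B)$.
\end{proposition}
\begin{proof}
If $B=\{b\}$, then $K(b)$ is the only minimal field, and it is purely inseparable over $L_B$.
If $L_B$ meets $B$, then it is the smallest field that does so. If $(K,v)$ is separably tame,
then every ball other than a point meets $K\sep=K^r$, and so meets $L_B$ by
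Lemma~\ref{descent}.

There remains the situation of Lemma~\ref{NB}. By (NT3), $\Gal K/T_v$ has order prime to $p$,
and hence so has $\Gal K/R_v$. Therefore the finite group $V=P_B/N_B$ is a normal Sylow
$p$-subgroup of $G_B/N_B$. By the profinite Schur--Zassenhaus theorem
\cite[Theorem~2.3.15]{RZ}, it has a closed complement $C$, and all closed complements are
conjugate. Every closed subgroup $U$ with $U\cap V=1$ lies in a complement, since $U$ and
$C\cap UV$ are complements of $V$ in $UV$ and so are conjugate.

By Lemma~\ref{NB}, an extension $F$ of $L_B$ meets $B$ exactly when the image of $\Gal F$ in
$G_B/N_B$ intersects $V$ trivially. So the fixed fields of the complements meet $B$, and every
field meeting $B$ contains one of them. They all have degree $|V|$ over $L_B$, so they are the
minimal fields.
\end{proof}

\subsection{Necessity of the conditions}
\mbox{ }\sn
We consider the following property of a valued field:
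\sn
{\bf (MF)} \ for every ball $B$ and every $b\in B\cap K\sep$, the field $K(b)$ contains a
minimal field of $B$.
\sn
It passes to coarsenings of $v$, since their balls are balls for $v$.

\begin{lemma}\label{nestedMF}
Every valued field, henselian or not, that satisfies b) or c) of Theorem~\ref{MT1} has
property (MF).
\end{lemma}
\begin{proof}
Take $b\in B\cap K\sep$. In case c) let $x=b$. In case b) let $x$ be transcendental with
$v(x-b)>v\tK$. In both cases, $v(x-c)=v(b-c)<v(x-b)$ for all $c\in\tK\setminus\{b\}$. Let
$a_\nu$ be maximal roots of a complete sequence that generate a chain. Completeness for the
minimal polynomial of $b$ shows that $b$ is one of the $a_\nu$. Take $a\in B$ of degree
$\deg B$. Completeness for its minimal polynomial gives an $a_\mu$ of degree at most $\deg B$
with $v(b-a_\mu)\geq v(b-a)$. So $K(a_\mu)$ is a minimal field of $B$. It is comparable with
$K(b)$ and its degree is not larger, so it lies in $K(b)$.
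\end{proof}

In the next five lemmas, $(K,v)$ is a nontrivially valued henselian field with $\chara Kv=p>0$
and property (MF).

\begin{lemma}\label{up}
Every separable-algebraic extension $E$ of $K$ has property (MF).
\end{lemma}
\begin{proof}
Take a ball $B$ and $b\in B\cap K\sep$. We may assume that $B\ne\tK$, so that $vB$ is bounded
below. Suppose first that $E=K(\theta)$ is finite over $K$. If $t\in K^\times$ has large enough
value, then Krasner's Lemma gives $K(\theta+ty)=E(y)$ for all $y\in B$. So the assertion for
$B$ over $E$ follows from (MF) for the ball $\theta+tB$ over $K$.

In general, take $a\in B$ of least degree over $E$, and a finite subextension $E_0|K$
containing the coefficients of its minimal polynomial. Then $E_0(b)$ contains some $c\in B$
with $[E_0(c):E_0]\leq[E(a):E]$, and $E(c)$ is a minimal field of $B$ over $E$.
\end{proof}

We write $\wp(y)=y^p-y$.

\begin{lemma}\label{norm}
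Assume that $\Gal K$ is a pro-$p$ group. Let $E|K$ be separable of degree $p$, and let $B$ be a
ball with $\deg B\leq p$ that meets $E(\xi)$ but not $E$.
\sn
1) If $\chara K=p$ and $\wp(\xi)\in E$, then $\Tr_{E|K}\wp(\xi)\in\wp(K)$.
\sn
2) If $\chara K=0$ and $\xi^p\in E$, then $\Nm_{E|K}(\xi^p)$ is a $p$-th power in $K$.
\end{lemma}
\begin{proof}
By (MF), $E(\xi)$ contains a minimal field $E'$ of $B$. It does not lie in $E$. Hence $E'|K$ is
Galois of degree $p$, and $E(\xi)=EE'$. In case 1), Artin--Schreier theory gives
$\wp(\xi)\in K+\wp(E)$. In case 2), $K$ contains the $p$-th roots of unity, and Kummer theory
gives $\xi^p\in K^\times(E^\times)^p$. Now take the trace or the norm.
\end{proof}

If $\chara K=0$, let $H$ be the smallest convex subgroup of $vK$ containing $vp$. The
corresponding coarsening $v_0$ is the finest one of residue characteristic $0$. If
$\chara K=p$, let $H=vK$.

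\begin{lemma}\label{Frob}
Condition (F) holds, and $H$ is $p$-divisible.
\end{lemma}
\begin{proof}
Let $K'\subseteq K^r$ be the fixed field of a Sylow $p$-subgroup of $\Gal K$. For $c\in\cO_K$
and $0<v\pi\leq vp$, the set $\{y\mid v(y^p-c)\geq v\pi\}$ is the $K$-stable ball
$B(c^{1/p},v\pi/p)$. So (F) descends from $K'$ to $K$ by Lemma~\ref{descent}. The second
assertion descends because $vK'/vK$ has no $p$-torsion. By Lemma~\ref{up} we may thus assume
that $\Gal K$ is a pro-$p$ group. Then $vK$ is divisible by all integers prime to $p$.

We first prove (F) for $\pi$ with $0<3p\,v\pi\leq vp$. Suppose that $c\in\cO_K$ is not a $p$-th
power modulo $\pi$. Then $X^p-\pi X-c$ has no root in $K$, so a root $\theta$ generates a
separable extension $E$ of degree $p$. By Newton's identities,
$z=\theta^{p-1}/((p-1)\pi)$ has trace $1$, and $vz\geq-v\pi$. Take $\eta$ with $\eta^p=c$. The
ball $B=B(\eta,2v\pi)$ contains all conjugates of $\eta$, so it is $K$-stable, and
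$\deg B\leq p$. It does not meet $E$. For otherwise (\ref{trace}) would give $y\in K$ with
$v(y-\eta)\geq v\pi$, whence $y^p\equiv c$ modulo $\pi$.

Let $\chara K=p$. Since $E|K$ is Galois of degree $p$, we have $\wp(K)\ne K$. Choose $e\in E$
with $\Tr e\notin\wp(K)$. For $t\in K^\times$ of large value, a root $b$ of
$X^p-t^{p-1}X-c-t^pe$ is integral and lies in $B$, because $(b-\eta)^p=t^{p-1}b+t^pe$. But
$\wp(b/t)=c/t^p+e$ has trace $\Tr e$. This contradicts Lemma~\ref{norm}.

Let $\chara K=0$. Put $d=\pi^3$ and $r=d^pc$. Then $1+r$ is not a $p$-th power in $K$. Indeed,
$1+r=(1+ds)^p$ would give
\[
s^p+\sum_{0<i<p}\binom pi d^{\,i-p}s^i\>=\>c.
\]
All coefficients in the sum are divisible by $\pi$, so $s$ would be integral with
$s^p\equiv c$ modulo $\pi$. Next, for $s\in K$ we have
\[
\Nm_{E|K}(1+rsz)\>=\>1+r\Bigl(s+\sum_{i=2}^p e_ir^{i-1}s^i\Bigr),
\]
where $e_i$ is the $i$-th elementary symmetric function of the conjugates of $z$. Here
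$v(e_ir^{i-1})\geq(3p(i-1)-i)v\pi>0$. By Hensel's Lemma there is $s\in\cO_K$ such that
$y=1+rsz$ has norm $1+r$. Since $v(y-1)\geq(3p-1)v\pi\geq2p\,v\pi$, some $p$-th root $\rho$ of
$y$ satisfies $v(\rho-1)\geq2v\pi$. Then $\xi=\eta\rho$ lies in $B$, while $\xi^p=cy\in E$ has
norm $c^p(1+r)$. This again contradicts Lemma~\ref{norm}.

In characteristic $p$ we have now proved (F). In characteristic $0$, choose $n\geq3p^2$ prime
to $p$ and $\varpi\in K$ of value $vp/n$. Using the result for $\pi=\varpi^p$ repeatedly, we
find for each $c\in\cO_K$ elements $c_i\in\cO_K$ with
\[
c\>\equiv\>\sum_{i<n}c_i^p\varpi^{pi}\>\equiv\>\Bigl(\sum_{i<n}c_i\varpi^i\Bigr)^p\pmod p.
\]
So (F) holds in this case too.

Finally, let $0<\alpha\in H$. Choose $n$ prime to $p$ and $c\in K$ with $vc=\alpha/n$ and
$2vc\leq vp$. As $c$ is a $p$-th power modulo $c^2$, the values $vc$ and $\alpha$ are divisible
by $p$.
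\end{proof}

\begin{lemma}\label{resp}
If $R_v\ne1$, then $p$ does not divide the order of $\Gal Kv$.
\end{lemma}
\begin{proof}
Suppose that it does. Then a Sylow $p$-subgroup of $\Gal K$ contains some $\tau\notin T_v$. By
the Artin--Schreier theorem, $\Gal Kv$ is torsion free. So $\tau$ topologically generates a
group $Z\simeq\Z_p$ with $Z\cap T_v=1$. Let $K'$ be the fixed field of the pro-$p$ group
$R_vZ$. The nontrivial normal subgroup $R_v$ has an open subgroup of index $p$ that is normal
in $R_vZ$, and the quotient of $R_vZ$ by it is $\Z/p\Z\times\Z_p$. We obtain a Galois extension
$\Omega|K'$ with group $\langle\sigma\rangle\times\langle\tau\rangle$, where $\sigma$ has order
$p$, the image of $\tau$ has order $p^2$, and $\langle\sigma\rangle$ is both the inertia group
and the ramification group.

Let $a$ generate the fixed field of $\tau$ in $\Omega$. The ball $B=B(a,v(\sigma a-a))$ is
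$K'$-stable and has degree at most $p$ over $K'$. Let $F\subset\Omega$ be the fixed field of
$\sigma\tau^p$. Then $\Omega|F$ has trivial inertia group, so $F$ meets $B$ by
Lemma~\ref{descent}. The extension $F|K'$ is cyclic of degree $p^2$, and its only subextension
of degree $p$ is fixed by $\sigma$. Hence (MF) for $K'$ gives some $c\in B$ fixed by $\sigma$.
But then (\ref{ram}) yields $v(\sigma a-a)>v(a-c)\geq v(\sigma a-a)$, which is absurd.
\end{proof}

\begin{lemma}\label{res0}
If $\chara K=0$ and $v_0K$ is not $p$-divisible, then $p$ does not divide the order of
$\Gal Kv_0$.
\end{lemma}
\begin{proof}
Suppose that it does. Let $K'$ be obtained by adjoining $\sqrt{-1}$ to the fixed field of a
Sylow $p$-subgroup of $\Gal K$. Then $v_0K'/v_0K$ has no $p$-torsion, and $\Gal K'v_0$ is a
nontrivial pro-$p$ group. For $p=2$, the nontriviality uses the Artin--Schreier theorem and the
fact that $Kv_0$ is not formally real, as $-7$ is a square in $K$ by Hensel's Lemma.

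So there is a $v_0$-unit $e\in K'$ whose $v_0$-residue is not a $p$-th power. By
Lemma~\ref{Frob} for $K'$, the value $ve$ is divisible by $p$ and $K'v$ is perfect. We may thus
assume that $v(e-1)>0$. Let $y^p=e$ and $E=K'(y)$. Then $[E:K']=p$ and $v_0E=v_0K'$. Choose
$t\in K$ with $v_0t\notin p\,v_0K$, and $\eta$ with $\eta^p=t$. The ball
$B=\{b\mid v(b-\eta)>v\eta\}$ has degree at most $p$, and it misses $E$ since
$v_0\eta\notin v_0E$. It contains $\xi=\eta y^{1/p}$. But
$\Nm_{E|K'}(\xi^p)=(-1)^{p-1}t^pe$ is not a $p$-th power in $K'$, contrary to
Lemma~\ref{norm}.
\end{proof}

\begin{proposition}\label{MFNT}
Every henselian field with property (MF) is nearly tame.
\end{proposition}
\begin{proof}
We may assume that $R_v\ne1$, so $v$ is nontrivial and $\chara Kv=p>0$. Let $W$ be the set of
coarsenings $u$ of $v$ such that $p$ does not divide the order of $\Gal Ku$. Equivalently,
$T_u$ contains all Sylow $p$-subgroups of $\Gal K$. By Lemma~\ref{resp}, $v\in W$. Let $w$ be
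the coarsening whose valuation ring is the union of those of the members of $W$. The definition
of the inertia group gives $\bigcap_{u\in W}T_u\subseteq T_w$. So $w\in W$, and $w$ is the
coarsest member of $W$. It is nontrivial because $T_w\supseteq R_v\ne1$.

A proper coarsening $u$ of $w$ is not in $W$. Hence $R_u=1$, by Lemma~\ref{resp} applied to
$(K,u)$. This is (NT2). If $\chara Kw=0$, then (NT1) and (NT3) are clear.

Let $\chara Kw=p$. We apply Lemma~\ref{Frob} to $(K,w)$. It gives (F), so $Kw$ is perfect and
(NT3) holds. If $\chara K=p$, it also shows that $wK$ is $p$-divisible. If $\chara K=0$, it
shows this for the kernel of $wK\to v_0K$. In that case $v_0$ is a proper coarsening of $w$, so
$v_0\notin W$, and $v_0K$ is $p$-divisible by Lemma~\ref{res0}. This proves (NT1).
\end{proof}

\subsection{Proof of the main theorems}
\mbox{ }\sn
{\it Proof of Theorem~\ref{MT2}:} \
We first choose minimal fields $F_B$ of the balls $B\in\cB_x$ such that
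\begin{equation}\label{mono}
B'\subseteq B\quad\Longrightarrow\quad F_B\subseteq F_{B'}.
\end{equation}
For finitely many balls this can be done by Proposition~\ref{minf}, starting from the smallest
one. By the same proposition, each ball has only finitely many minimal fields. The product of
these finite sets is compact, so a simultaneous choice exists.

Let $K_1\subsetneq K_2\subsetneq\cdots$ be the distinct fields among the $F_B$. The ball $B_b$
with $b=0$ shows that $K_1=K$. Put $A_i=\{a\in K_i\mid F_{B_a}=K_i\}$. If $F_B=K_i$ and
$a\in K_i\cap B$, then $B_a\subseteq B$ and $\deg B_a\leq[K_i:K]$, so $a\in A_i$ by
(\ref{mono}). Consequently $v(x-A_i)$ is a nonempty final segment of $v(x-K_i)$. Each element
of $A_i$ generates $K_i$. For $i<j$, (\ref{mono}) shows that all values in $v(x-A_i)$ are
smaller than all values in $v(x-A_j)$.

Choose $a_{i,\nu}\in A_i$ with strictly increasing values $v(x-a_{i,\nu})$ that are cofinal in
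$v(x-K_i)$, taking $\lambda_i=1$ if this set has a maximum. For $b\in\tK$, the field $F_{B_b}$
is some $K_j$. Hence there is $\nu$ such that
\begin{equation}\label{compl}
[K_j:K]\leq[K(b):K]\quad\mbox{ and }\quad v(x-a_{j,\nu})\geq v(x-b).
\end{equation}

We now arrange that the $a_{i,\nu}$ are maximal roots. If $\lambda_i=1$ and $b$ is a conjugate
of $a_{i,0}$, then $j\leq i$ in (\ref{compl}), so $v(x-b)\leq v(x-a_{i,0})$. Let $\lambda_i$ be
a limit ordinal and $\sigma$ a $K$-embedding of $K_i$. Suppose that $a=a_{i,\nu}$ satisfies
$v(x-\sigma a)>v(x-a)$. For each later term $a'$ we have $v(\sigma a'-\sigma a)=v(x-a)$, whence
$v(x-\sigma a')=v(x-a)<v(x-a')$. So each $\sigma$ spoils at most one term, and we delete these
finitely many terms.

This gives (ii) and (iii). Assertion (i) follows from (\ref{compl}) and part 1) of
Lemma~\ref{dict}. If $Q$ is any key polynomial and $a$ a maximal root of it, then $K(a)$ is a
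minimal field of $B_a$, so it is conjugate to $F_{B_a}$. This proves (iv). For (v), put
$a=a_{k,\mu}$. Every $b$ of degree less than $[K_k:K]$ lies outside $B_a$, so
$v(a-b)=v(x-b)$. Thus replacing $x$ by $a$ does not change $\delta$ on polynomials of degree
less than $[K_k:K]$, and it turns $\delta(Q_{k,\mu})$ into $\infty$.

\smallskip
Let $x$ be transcendental. The field $K_\infty$ meets all balls in $\cB_x$. If $M$ does so too,
then by Proposition~\ref{minf} the finite sets of $K$-embeddings $K_i\to M$ are nonempty, and
so is their inverse limit. With part 2) of Lemma~\ref{dict}, this proves (vi).

We turn to (vii) and (viii). Part 3) of Lemma~\ref{dict} gives $L\subseteq K_\infty$. If $L$
meets all balls in $\cB_x$, then $K_\infty$ embeds over $K$ in $L$. This forces $L=K_\infty$,
since $K_\infty|K$ is algebraic. If $\cB_x$ has a smallest ball $B$, then $L=L_B$ and
$K_\infty=F_B$, and (vii) follows from Proposition~\ref{minf}. In this case $v(x-\tK)$ has a
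maximum, so $\tK(x)|\tK$ is not immediate and $(K(x)|K,v)$ is not valuation algebraic.

In the remaining case, $\cB_x$ has no smallest ball, and $L$ misses some $B\in\cB_x$. Then no
ball in $\cB_x$ is a point. Since $L_B$ misses $B$, the field $K$ is not separably tame. So
Lemma~\ref{NB} applies to $B$; let $\gamma$ be as there. Take $B'=a+I'\subseteq B$ in $\cB_x$.
As $L_{B'}\subseteq L$ misses $B$, there is $\sigma\in P_{B'}\setminus N_B$. Then
$\sigma a-a\in I'$ has $w$-value $\gamma$, so $\min wI'=\gamma$. In rank one we have $w=v$, and
this would give $B'=B$ for all such $B'$. Hence the present case does not occur in rank one,
which proves (viii). In general we obtain $N_{B'}=N_B\cap P_{B'}$, and therefore
\[
[F_{B'}:L_{B'}]\>=\>(P_{B'}:N_{B'})\>\leq\>(P_B:N_B).
\]
Given $i$, for all small enough $B'$ we have $K_i\subseteq F_{B'}$ and
$[K_iL:L]=[K_iL_{B'}:L_{B'}]$. So the degrees $[K_iL:L]$ are powers of $p$ bounded by
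$(P_B:N_B)$. This proves (vii).

Finally, let $(K,v)$ be tame. Then $F_B=L_B$ for all $B\in\cB_x$ by Lemma~\ref{descent}, so
$L=K_\infty$. If $a=a_{i,\nu}$ and $\sigma a$ is also a maximal root, then $\sigma$ stabilizes
$B_a$, so it fixes $L_{B_a}=K(a)$. Suppose that $i$ is not the last element of $S$, and put
$b=a_{i+1,0}$. Then $v(x-K_i)=v(b-K_i)$. This set is bounded above by
$\gamma=\min\{v(\sigma b-b)\mid\sigma\in\Gal K_i\}$. It contains $\gamma$, because the
$K_i$-stable ball $B(b,\gamma)$ meets $K_i$. Hence $\lambda_i=1$, and (ix) is proved.
\qed

\mn
{\it Proof of Theorem~\ref{MT1}:} \
By Theorem~\ref{MT2}, a) implies b) and c). By Lemma~\ref{nestedMF} and
Proposition~\ref{MFNT}, each of these implies a).
\qed

\subsection{Proof of Theorem~\ref{MT3} and Corollary~\ref{rk1}}
\mbox{ }\sn
Here $(K,v)$ is an arbitrary valued field, with $v$ extended to $\tK$. Closures are taken in
the algebraic closure. The first lemma is known (cf.\ \cite{K2}).

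\begin{lemma}\label{Newton}
If $(K,v)$ is not henselian, then $v$ has a proper coarsening $w$ such that the closure of $Kw$
for the induced valuation contains a separable element $\theta\notin Kw$.
\end{lemma}
\begin{proof}
There is a monic $f\in\cO_K[X]$ with $vf(0)>0=vf'(0)$ whose root $r$ of positive value is not
in $K$. For $c\in K$ with $vc>0$ we have $v(r-c)=vf(c)$, and a step of Newton's method at least
doubles this value. So these values are cofinal in a nonzero convex subgroup of $vK$. Let $w$
be the corresponding coarsening. The residue $\theta=rw$ lies in the closure of $Kw$ but not in
$Kw$, and it is a simple root of the reduction of $f$.
\end{proof}

\begin{lemma}\label{dense}
Assume that $(K,v)$ has property (MF) and that the closure $C$ of $K$ contains a separable
element $\theta\notin K$. Then $C=\tK$.
\end{lemma}
\begin{proof}
Let $u$ be a nontrivial coarsening of $v$, and $K_u$ the henselization of $(K,u)$. As $u$ and
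$v$ induce the same topology, $\theta\in K_u$ by Krasner's Lemma. We claim that every ball $B$
that is not a point has a minimal field which embeds in $K_u$ over $K$.

Choose $\sigma\in\Gal K$ with $\sigma\theta\ne\theta$. Take $d\in K^\times$ of large value, and
then $e\in K$ with $v(\theta-e)$ much larger still. In this way we can make
$t=(\theta-e)/(\theta-e+d)\in K_u$ as close to $0$, and $\sigma t$ as close to $1$, as we
wish. Let $g\in K[X]$ be monic with a root in $B$, and let $h\in K[X]$ be monic of the same
degree with distinct roots, all in $K$. For suitable $t$, the polynomial $f=h+t(g-h)$ splits
over $K_u$ by Hensel's Lemma, and $\sigma f$ is so close to $g$ that it has a root $b\in B$.
Then $K(b)\subseteq\sigma K_u$, and the claim follows from (MF).

Apply the claim to the ball of all elements with a given $u$-residue $\xi$. Its degree is
$m=[Ku(\xi):Ku]$. A minimal field has residue degree $m$, so $u$ extends uniquely to it. It can
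therefore embed in the immediate extension $K_u$ only if $m=1$. Thus $Cu=Ku$ is algebraically
closed for every nontrivial coarsening $u$. Since the field $C$ is also closed,
Lemma~\ref{Newton} shows that it is henselian. Hence $K_v\subseteq C$.

Suppose that $C\ne\tK$. Then some ball $B$ that is not a point misses $C$. By the claim, some
$c\in B$ of degree $\deg B$ has a conjugate in $C$. So $c$ is a root of a monic polynomial of
degree $\deg B-1$ over $C$. Approximating its coefficients from $K$, we obtain a polynomial of
that degree over $K$ with a root in $B$. This is impossible.
\end{proof}

\noindent
{\it Proof of Theorem~\ref{MT3}:} \
By Lemma~\ref{nestedMF}, $(K,v)$ has property (MF). Take $w$ and $\theta$ as in
Lemma~\ref{Newton}. We check that $Kw$ has property (MF). The preimage $B$ of a ball $\bar B$
under the $w$-residue map is a ball. By lifting its minimal polynomial, each $\bar b\in\bar B$
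lifts to some $b\in B$ of the same degree. Then $K(b)w=Kw(\bar b)$, and $b$ is separable if
$\bar b$ is. Passing to residues does not increase degrees, so $\deg B=\deg\bar B$. A point of
least degree of $B$ in $K(b)$ therefore reduces to a point of least degree of $\bar B$ in
$Kw(\bar b)$.

By Lemma~\ref{dense}, $Kw$ is dense in its algebraic closure, and so $Kv$ is algebraically
closed. If $w$ were not henselian, the same argument for $(K,w)$ would show that $Kw$ is
algebraically closed, contrary to $\theta\notin Kw$.
\qed

\mn
{\it Proof of Corollary~\ref{rk1}:} \
In rank one, the nearly tame fields are those in 1) and 2). By Theorems~\ref{MT1}
and~\ref{MT3}, it remains to see that 3) implies b) and c). If $K$ is dense in $\tK$, then it
meets every ball in $\cB_x$, except possibly a smallest one of the form $\{b\}$. Take linear
polynomials $X-a_\nu$ with the values $v(x-a_\nu)$ cofinal in $v(x-K)$, followed in the
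exceptional case by the minimal polynomial of $b$. This sequence is complete and nested.
\qed

\section{Construction of examples}\label{sectconstr}
Every perfectoid field with algebraically closed residue field is nearly tame. So are
$\Q_p^{\rm ab}$ and the perfect hull $k$ of $\widetilde{\F_p}((s))$, both of which admit defect
extensions (see \cite{KR} for the former). Over $k$, a root $a$ of $X^p-X-1/s$ generates a
well known immediate extension of degree $p$, so $v(a-k)$ has no maximum. For any $x$ with
$v(x-a)\geq0$, Theorem~\ref{MT2} then has $\lambda_1$ infinite and $2\in S$. Thus limit steps
can occur before the end of the chain.

The field $\mathbb C_p((t))$, with the composition of the $t$-adic and $p$-adic valuations, is
nearly tame although its value group is not $p$-divisible; here $w$ is the $t$-adic valuation.
On the other hand, the perfect hull of $k((t))$ with its rank two valuation is semitame with
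algebraically closed residue field, but is not nearly tame. Its rank two valuation violates
(NT2), and its $t$-adic valuation violates (NT3).

No local field is nearly tame, and neither is the perfect hull of $\F_p((t))$. For an explicit
failure, let $K$ be $\F_2((t))$ or its perfect hull. Take $\omega\in\F_4\setminus\F_2$, and put
$x=a+\xi$ with $a^2+a=1/t$ and $\xi^2+\xi=\omega$. This is the configuration of
Lemma~\ref{resp}. The extension $K(x)|K$ is cyclic of degree $4$, and its only quadratic
subfield $K(\omega)$ misses the ball $B(a,0)$, which has degree $2$ and contains $x$. So
$(K(x)|K,v)$ has no nested complete sequence.

Finally, we show that the first two assertions of (ix) do not extend to any field with wild
ramification. The construction is close to Khanduja's characterization of tame fields
\cite{Kh}.

\begin{proposition}
If $(K,v)$ is henselian and not separably tame, then there is a transcendental extension
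$(K(x)|K,v)$ with the following properties. Every complete sequence of key polynomials has a
member with more than one maximal root, and for $L=\ic(K(x)|K,v)$ the extension $(L(x)|L,v)$ is
not weakly pure.
\end{proposition}
\begin{proof}
Take $a\in K\sep\setminus K^r$, and put $\gamma=\min\{v(\sigma a-a)\mid\sigma\in R_v\}$ and
$B=B(a,\gamma)$. The group $R_v$ stabilizes $B$. It fixes no $c\in B$, since otherwise
(\ref{ram}) would give $v(\sigma a-a)>v(a-c)\geq\gamma$ for all $\sigma\in R_v$. Let $v$ be the
Gau{\ss} extension to $\tK(x)$ with $v(x-b)=\min\{\gamma,v(a-b)\}$ for all $b\in\tK$. Then $B$
is the smallest ball in $\cB_x$. Every complete sequence has a member with a root in $B$, and
all $R_v$-conjugates of this root are maximal roots. Moreover, $L=L_B\subseteq K^r$ misses $B$,
so $(L(x)|L,v)$ is not weakly pure by Lemma~\ref{dict}.
\end{proof}

\end{document}
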